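\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Wavenumber selection without periodic order in the noisy stabilized Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that additive noise singles out one wavenumber in the stabilized Kuramoto-Sivashinsky equation, but they reach the thermodynamic limit only by extrapolation. We prove two theorems about this limit. Near threshold, the power spectrum of a single stationary configuration converges to an explicit, nonrandom line with one maximum, however large the system is. The limiting position of the maximum depends neither on the initial condition nor on the scaled noise strength. We also prove that, for every positive control parameter and noise strength, the largest Fourier amplitude of the pattern vanishes as the system grows. Noise can therefore select a wavenumber, but it never selects a periodic state of the infinite system.
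\end{abstract}

\maketitle

\section{Introduction}
This paper concerns what noise selects in a very large pattern forming system. Beyond the threshold of instability, such a system usually has a whole band of stable periodic states, and the deterministic dynamics ends in one that depends on the initial condition \cite{cross}. Noise drives transitions between these states. When the dynamics has a potential, the outcome is described by a Boltzmann distribution. When it does not, the stationary distribution is unknown.

A standard test case is the stabilized Kuramoto-Sivashinsky (SKS) equation \cite{misbah}, which is one dimensional and has no potential. Saxena and Kosterlitz \cite{sk} integrated it with additive noise on rings of length up to $L=2000$. They found a most probable wavenumber that did not change with the initial state or the noise strength. Their histograms narrowed with increasing $L$, from which they inferred that a unique wavenumber survives as $L\to\infty$.

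Our aim is to treat that limit by proof. Let $\varepsilon$ be the noise strength and $\delta$ the distance from threshold. We obtain two results.
\begin{enumerate}
\item Let $\varepsilon\to0$ with $\delta/\varepsilon^{2/3}$ fixed, and let $L\gg\varepsilon^{-1/3}$ be otherwise arbitrary. The rescaled power spectrum of one configuration then converges to an explicit sum of concentric Lorentzians, and the distribution of its rescaled peak position tends to a delta function (Theorem~\ref{th1}). For large $\delta/\varepsilon^{2/3}$ the line is much narrower than the band of stable states.
\item Fix any positive control parameter and noise strength. The expected intensity of the strongest Fourier mode of the pattern is then at most $C(\ln L)^{-1/2}$ (Theorem~\ref{th2}). The probability of being close to any periodic state therefore tends to zero.
\end{enumerate}
Both rest on a bound for the fourth moment of the slope which does not depend on $L$.

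Section~\ref{model} defines the model, and Section~\ref{prev} reviews earlier work. Section~\ref{bounds} derives the moment bound. The two theorems are stated and proved in Section~\ref{res}, and Section~\ref{conc} explains what they leave open.

\section{The SKS Model and its Stationary States}\label{model}
On a ring of length $L$, the noisy SKS equation is
\begin{equation}\label{sks}
u_t=\hat Lu+u_x^2+\zeta,\qquad
\av{\zeta(x,t)\zeta(x',t')}=2\varepsilon\,\delta(x-x')\delta(t-t'),
\end{equation}
where $\zeta$ is centered and Gaussian, and
\begin{equation}
\hat L=-\alpha-\partial_x^2-\partial_x^4=\delta-D^2,\qquad D=\partial_x^2+\tfrac12,\qquad \delta=\tfrac14-\alpha .
\end{equation}
The control parameter is $\alpha>0$. A mode of wavenumber $q$ grows at the rate $\sigma(q)=\delta-(q^2-\frac12)^2$, which is largest at $q_c=1/\sqrt2$. For small $\delta>0$, the stable periodic states fill the Eckhaus band, given to leading order by $|q-q_c|<\sqrt{\delta/6}$ \cite{cross}. We write
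\begin{equation}
v=u_x,\qquad \eta=\varepsilon^{1/3},\qquad u=\sum_n\hat u_ne^{iq_nx},\qquad q_n=2\pi n/L .
\end{equation}
With this normalization, the Fourier amplitudes of a periodic state do not depend on $L$.

Subtracting the solution of a linear stochastic equation turns Eq.~(\ref{sks}) into a parabolic equation with random coefficients. This gives existence and pathwise uniqueness at fixed $L$ in the usual way (see, e.g., \cite{ferrario}). By a \emph{stationary state} we mean an invariant probability measure on $H^1$. By Eq.~(\ref{fixedL}) below and the Krylov-Bogoliubov argument, the time-averaged law from any initial condition has limit points, and these are stationary states. Our results hold for every stationary state.

The theorems involve only $|\hat u_n|$, so we may translate by a uniform random distance. We thus work with a solution, defined for all $t\in\mathbb R$, for which $(u,\zeta)$ is statistically invariant under shifts of $x$ and $t$. For fields with this invariance we put $\|F\|_p=\av{|F|^p}^{1/p}$. Derivatives of such fields have zero mean, and convolution on $\mathbb R$ with an integrable kernel is bounded in each of these norms.

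We consider two limits:
\begin{align}
\text{(a)}&\qquad L\to\infty\ \text{ with $\alpha>0$ and $\varepsilon>0$ fixed};\nonumber\\
\text{(b)}&\qquad \eta\to0,\qquad \delta/\eta^2\to\mu\in\mathbb R,\qquad \eta L\to\infty .\nonumber
\end{align}
Constants $c,C>0$ are uniform along the limit in question. In (b) there is no upper restriction on $L$, so one may let $L\to\infty$ first.

\section{Previous Studies of Selection by Noise}\label{prev}
Kerszberg \cite{kers} observed selection by noise in simulations of directional solidification. For the SKS equation, Obeid et al.\ \cite{obeid} found that noise reduces the Eckhaus band to a narrow range. Saxena and Kosterlitz \cite{sk} resolved a single most visited wavenumber for $0.17\le\alpha\le0.24$, and later studied the approach to it in time \cite{sk2}. The runs that Ref.~\cite{sk} describes for $\alpha=0.22$ ($\varepsilon=0.0018$ to $0.0039$) and $\alpha=0.20$ ($\varepsilon=0.003$ to $0.006$) have $\eta\approx0.12$ to $0.18$, $\delta/\eta^2\approx1.2$ to $2.4$, and $\eta L>60$. This is the motivation for limit (b).

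Theoretical studies have mostly compared periodic states at vanishing noise. Kurtze \cite{kurtze} gave a Hamilton-Jacobi prescription for the preferred wavenumber of a non-potential system. Qiao et al.\ \cite{qiao} computed minimum action paths for the SKS equation, and Chen et al.\ \cite{chen} constructed an effective global potential for it. These approaches do not control the stationary distribution when $L\to\infty$ at positive noise.

More is known for potential systems. Graham \cite{graham} described fluctuations near onset by a stochastic amplitude equation. Scalapino et al.\ \cite{ssf} computed correlations of the corresponding free energy with a transfer operator, and our limiting line shape is theirs. Bl\"omker et al.\ \cite{bhp} justified the amplitude equation for the Swift-Hohenberg model, including its invariant measure, at fixed $\eta L$. Bianchi et al.\ \cite{bbs} treated the whole line over finite rescaled times. Both proofs use a dissipative cubic term. Here time and length are both unbounded, and the nonlinearity is quadratic and conserves $\int v^2dx$. Finally, Refs.~\cite{vinals,hg} found numerically that noise destroys long range order in the Swift-Hohenberg model. In equilibrium this is expected from the Mermin-Wagner argument \cite{mermin,fp}, which requires a Gibbs distribution.

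\section{Bounding the Stationary State Uniformly in the System Size}\label{bounds}
Let $z_0$ be the stationary solution of $\partial_tz_0=-(\eta^2+D^2)z_0+\zeta$. It is Gaussian, and its $n$th mode has variance
\begin{equation}\label{ou}
\frac{\eta^3}{L\,[\eta^2+(q_n^2-\frac12)^2]} .
\end{equation}

\begin{proposition}\label{prop}
In limit (a), $\|v\|_4\le C$. In limit (b), $\|v\|_4\le C\eta$ and $\|D(v-\partial_xz_0)\|_2\le C\eta^2$.
\end{proposition}

The proof applies one energy identity with three different weights. The quartic identity in Step 4 is of the kind used for Burgers' equation in Ref.~\cite{gp}. Related identities give bounds that grow slowly with $L$ for the deterministic equation with $\alpha=0$ \cite{gjo}.

\emph{Step 1: removing the rough part.} Fix $\theta\in(0,1)$, to be chosen in Step 5. We first modify $z_0$ so that its slope is at most $\theta$. Let $\mathsf H(\mathsf x)$ be the $C^{1/10}$ norm of $(z_0,\partial_xz_0)$ on the disc of radius 2 about $\mathsf x=(x,t)$. Equation~(\ref{ou}) and Kolmogorov's criterion give $\|\mathsf H\|_p\le C_p\eta$ for all $p<\infty$. Let $\chi$ be a smooth probability density on the unit disc, and let $\chi_\lambda$ be its rescaling to radius $\lambda$. Put $\theta'=\theta/(1+\int|\chi_x|)$ and
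\begin{equation}
r(\mathsf x)=\int\chi(\mathsf x-\mathsf x')\,\mathbf 1_{\mathsf H(\mathsf x')>\theta'}\,(\chi_{\lambda(\mathsf x')}*z_0)(\mathsf x)\,d\mathsf x',\qquad \lambda=(\theta'/\mathsf H)^{10}.
\end{equation}
For $|\mathsf x-\mathsf x'|\le1$, the function $z_0-\mathbf 1_{\mathsf H(\mathsf x')>\theta'}\chi_{\lambda(\mathsf x')}*z_0$ and its $x$ derivative are at most $\theta'$ in size. Hence $y=\partial_x(z_0-r)$ satisfies $|y|\le\theta$. Each derivative of $r$ is bounded by a local average of $\mathbf 1_{\mathsf H>\theta'}$ times a power of $\mathsf H/\theta'$. Its moments are therefore bounded in (a), and smaller than any power of $\eta$ in (b).

Set $h=u-z_0+r$ and $w=h_x$, so that $v=w+y$. Then
\begin{equation}\label{heq}
h_t=\hat Lh+w^2+N,\qquad N=2wy+y^2+f,\qquad f=(\delta+\eta^2)z_0+r_t-\hat Lr .
\end{equation}
Define
\begin{equation}
\nu=\eta+\|y\|_4+\|f\|_4+\|f\|_2^{1/2},\quad Z=\|w\|_4+\nu,\quad \cD=\|Dw\|_2,\quad \cR=(\cD+|\delta|Z+\nu Z)Z^2 .
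\end{equation}
We have $\nu\le C_\theta$ in (a), $\nu\le C_\theta\eta$ in (b), and
\begin{equation}\label{Nb}
\|N\|_2\le2\nu Z,\qquad \|N\|_4\le2\theta Z+\nu .
\end{equation}
The constants $C$ in Steps 2 to 5 do not depend on $\theta$.

All averages below are finite at fixed $L$, by the background flow method \cite{nst,goodman}. To see this, take $\Phi$ of zero mean with $\Phi'=\Gamma(L\beta-1)$, where $\beta\ge0$ is a bump of unit mass and width $1/(\Gamma L)$. Translate $\Phi$ and $\beta$ with velocity $-\int\beta g$, where $g=w-\Phi$. In $\frac12\frac{d}{dt}\int g^2$, the terms quadratic in $g$ that involve $\Phi$ add up to
\[
-\Gamma\int g^2+\Gamma L\Big[\int\beta g^2-\Big(\int\beta g\Big)^2\Big]\le-\Gamma\int g^2+\int g_x^2 .
\]
Since $|y|\le1$, a large $\Gamma$ gives
\begin{equation}\label{fixedL}
\frac{d}{dt}\int g^2+\int(g^2+g_{xx}^2)\le C_L\Big(1+\int f^2\Big).
\end{equation}
Integrating from the distant past shows that $\sup_{0\le t\le1}\int w^2dx$ and $\int_0^1\!\int w_{xx}^2\,dx\,dt$ have all moments.

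\emph{Step 2: the energy identity.} For a stationary weight $\rho$, the equation $\partial_t\av{\rho w^2}=0$ reads
\begin{equation}\label{id}
0=\av{\rho_tw^2}+2\delta\av{\rho w^2}-2\av{\rho(Dw)^2}-2\av{(2\rho_xw_x+\rho_{xx}w)Dw}-\tfrac43\av{\rho_xw^3}-2\av{(\rho w)_xN}.
\end{equation}
Let $\varphi(x)=1/(\pi\cosh x)$. It has unit mass, $|\varphi'|\le\varphi$, and $|\varphi^{(j)}|\le C_j\varphi$. From now on convolutions are in $x$. With $\Delta_aw=w(x+a)-w(x)$, define
\[
E^2=\varphi*w^2,\qquad d^2=\int_{-1}^1(Dw)^2(x+a)\,da,\qquad \Omega^2=\int_{-1}^1(\Delta_aw)^2da,
\]
\[
B=\av{E(Dw)^2},\qquad Y^4=\int\varphi(a)\av{(\Delta_aw)^4}\,da .
\]
Then $\|E\|_4\le Z$, $\|\Omega\|_4\le CY$ and $Y\le2Z$. Since $w_{xx}=Dw-w/2$, interpolation on an interval gives, for any $\kappa\in(0,1]$,
\begin{equation}\label{sob}
|w|+|w_x|\le\kappa d+C_\kappa E,\qquad |w_x|\le\kappa(d+E)+C_\kappa\Omega .
\end{equation}
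If $|\rho_x|\le\rho$, as holds for $\rho=E$, then $\av{\rho d^2}\le C\av{\rho(Dw)^2}$. Bounding $w_x$ by its supremum on an interval, applying the Cauchy-Schwarz inequality there, and averaging over the position of the interval, we also find
\begin{equation}\label{mixed}
\av{|ww_xDw|}\le C\av{(E+d)Ed}\le C(B+\cD Z^2).
\end{equation}

\emph{Step 3: a bound on $B$.} For large $\ell$, let $\varphi_\ell(x)=\varphi(x/\ell)/\ell$, $e=\varphi_\ell*w^2$ and $\rho=\varphi_\ell*\sqrt e$. The first term of Eq.~(\ref{id}) is $\frac13\partial_t\av{e^{3/2}}=0$. We have $|\rho_x|\le\rho/\ell$, $|\rho_{xx}|\le C\rho$ and $\|\rho\|_4\le Z$. By Eq.~(\ref{sob}),
\[
\av{\rho(Dw)^2}\le C\ell^{-1}\big[Z^4+\av{\rho(Dw)^2}\big]+C\cR+C\av{\rho d|N|}.
\]
The last average is at most $\av{\rho d^2}^{1/2}\av{\rho N^2}^{1/2}$, and $\av{\rho N^2}\le\|\rho\|_4\|N\|_2\|N\|_4\le C\nu Z^3$. Thus $\av{\rho(Dw)^2}\le C(Z^4/\ell+\cR)$. Since $\varphi\le\ell\varphi_\ell$ and $|e_x|\le e/\ell$, we have $E\le\sqrt{\ell e}\le C\sqrt\ell\,\rho$. Therefore
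\begin{equation}\label{Bb}
B\le C\ell^{-1/2}Z^4+C\ell^{1/2}\cR .
\end{equation}

\emph{Step 4: a bound on $Y$.} Take $\rho=h-\varphi*h$. This equals $\mathsf k*w$ for a kernel with $|\mathsf k|\le C\varphi$. Hence $|\rho|\le CE$, $|\rho_x|\le|w|+E$ and $|\rho_{xx}|\le|w_x|+E$. Also
\[
\rho_t=\delta\rho-(Dw)_x+(\varphi'-\tfrac12\mathsf k)*Dw+(w^2+N)-\varphi*(w^2+N).
\]
The terms of Eq.~(\ref{id}) that are quartic in $w$ combine to
\begin{equation}
\av{(w^2-\varphi*w^2)w^2}-\tfrac43\av{(w-\varphi*w)w^3}=-\tfrac16Y^4,
\end{equation}
because $\varphi$ is even and $\frac12(a^2-b^2)^2-\frac23(a-b)(a^3-b^3)=-\frac16(a-b)^4$. We use $-\av{(Dw)_xw^2}=2\av{ww_xDw}$ and Eq.~(\ref{mixed}), and estimate the terms containing $N$ as in Step 3. Every remaining term is then at most $C(B+\cR)$ in size, so
\begin{equation}\label{Yb}
Y^4\le C(B+\cR).
\end{equation}

\emph{Step 5: a bound on $Z$.} Take for $\rho$ the stationary solution of $\rho_t=-\alpha\rho+\varphi*w^2$. It satisfies $\rho\ge0$, $|\rho_x|\le\rho$ and $\|\rho\|_2\le Z^2/\alpha$. By Eq.~(\ref{heq}),
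\[
(\partial_t+\alpha)(\rho_x-\varphi*w)=(\varphi''+\varphi'''')*w-\varphi'*N .
\]
Derivatives of $\varphi$ have zero integral, so the first term on the right has $L^4$ norm at most $CY$. It follows that $\|\rho_x-w\|_4\le C(Y+\theta Z+\nu)$. One more differentiation gives $\|\rho_{xx}\|_4\le CZ$. Since $\av{\rho_tw^2}\le\|w\|_4^4$,
\begin{equation}\label{q5}
\av{\rho_tw^2}-\tfrac43\av{\rho_xw^3}\le-\tfrac13\|w\|_4^4+C(Y+\theta Z+\nu)Z^3 .
\end{equation}
Put $W=\av{\rho(Dw)^2}$. Equations~(\ref{Nb}) and (\ref{sob}) give
\begin{align*}
\av{\rho w_x^2}&\le C\kappa(W+Z^4)+C_\kappa Y^2Z^2,\\
|\av{(2\rho_xw_x+\rho_{xx}w)Dw}|&\le C\kappa W+C_\kappa\cD Z^2,\\
|\av{(\rho w)_xN}|&\le\av{\rho w_x^2}+C\theta Z^4+C\nu Z^3 .
\end{align*}
Moreover $(Dw)^2\ge ww_{xx}+w^2/4$, so $\av{\rho w^2}\le4W+4\av{\rho w_x^2}+CZ^3$. Since $4\delta=1-4\alpha$, the term $2\delta\av{\rho w^2}$ consumes only part of the dissipation $2W$. Equation~(\ref{id}) becomes
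\[
\tfrac13\|w\|_4^4+[2\min(1,4\alpha)-C\kappa]\,W\le C(\kappa+\theta)Z^4+C_\kappa(YZ^3+\cR).
\]
Now $Z^4\le\|w\|_4^4+4\nu Z^3$. Fixing $\kappa$ and $\theta$ small, we obtain $Z^4\le C(Y^4+\cR)$. Equations~(\ref{Bb}) and (\ref{Yb}), with $\ell$ large and fixed, then give $Z^4\le C\cR$. Hence
\begin{equation}\label{key}
Z^2\le C(\cD+\delta^2+\nu^2).
\end{equation}

\emph{Step 6: closing the estimate.} For $\rho=1$, Eq.~(\ref{id}) is
\begin{equation}\label{en}
\cD^2=\delta\|w\|_2^2-\av{w_xN}.
\end{equation}
In limit (a), the bound $\|w_x\|_2\le C(Z+\cD)$ and Eq.~(\ref{Nb}) give $\cD\le CZ$. Then Eq.~(\ref{key}) gives $Z\le C$, as required.

In limit (b), $r$ is smaller than any power of $\eta$. We therefore set $r=0$ in all the definitions from now on. Equations~(\ref{key}) and (\ref{en}) and the first bound in (\ref{Nb}) remain valid, $\|f\|_2\le C\eta^3$, and $w$ is now adapted to the noise.

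Let $P$ be a Fourier multiplier with smooth symbol $0\le P(q)\le1$, supported in $|q-q_c|<q_c/8$ and equal to 1 near $q_c$. For a real field $F$, put $F_c=2\,\mathrm{Re}\,PF$ and $F_s=F-F_c$. Then $\|w_s\|_2+\|\partial_xw_s\|_2\le C\cD$, and $\|y_s\|_4\le C\eta^{3/2}$ by Eq.~(\ref{ou}). A product of three fields with subscript $c$ has zero mean, because their wavenumbers cannot sum to zero. Hence
\[
\av{w_xN}=2\av{y_sb}+O(\eta Z\cD+\eta^3Z),\qquad b=(w_c+y_c)\,\partial_xw_c .
\]
The field $G=(\eta^2+D^2)^{-1}y_s$ has drift $-y_s$, and $\|G\|_4\le C\eta^{3/2}$. Apply It\^o's formula to the constant $\av{Gb}$. The covariation term is a multiple of $\av{\partial_xw_c}=0$. The drifts of $w_c$ and $\partial_xw_c$ are $O(\cD+Z^2)$ in $L^2$, and that of $y_c$ is $O(\eta^{3/2})$. Therefore
\[
|\av{y_sb}|\le C\eta^{3/2}Z(\cD+Z^2+\eta^{3/2}).
\]
Since $Z\ge\eta$, Eq.~(\ref{en}) yields $\cD^2\le C\eta Z^3$. With Eq.~(\ref{key}) this gives $Z\le C\eta$, and then $\cD\le C\eta^2$. \qed

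\section{Results}\label{res}
We first define the limiting line. On the plane $A\in\mathbb C$, consider the Schr\"odinger operator
\begin{equation}
\mathcal H=-\tfrac18\nabla_A^2+V(A),\qquad V(A)=-\mu|A|^2+\tfrac29|A|^4 .
\end{equation}
Let $\Psi_j$ be its orthonormal eigenfunctions, with eigenvalues $\mathcal E_0<\mathcal E_1\le\cdots$. The ground state $\Psi_0$ is positive and radial. Set
\begin{equation}\label{line}
s_\mu(K)=\frac1\pi\sum_{j\ge1}\frac{c_j\gamma_j}{\gamma_j^2+K^2},\qquad
\gamma_j=\mathcal E_j-\mathcal E_0,\qquad c_j=\Big|\int\overline{\Psi_j}\,A\,\Psi_0\,d^2A\Big|^2 .
\end{equation}
This function is even and strictly decreasing in $|K|$.

To assign a wavenumber to a configuration, fix a continuous window $\Theta\ge0$ that is even, nonincreasing in $|K|$, compactly supported and not identically zero. It may be as narrow as we like. Let $q_*$ be any maximizer of the smoothed spectrum $q\mapsto\sum_{n\ge1}\Theta((q_n-q)/\eta)|\hat u_n|^2$.

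\begin{theorem}\label{th1}
In limit (b), for any choice of stationary states and any bounded continuous $G$,
\begin{equation}\label{main}
\Big\langle\Big|\,\eta^{-2}\sum_{n\ge1}G\Big(\frac{q_n-q_c}{\eta}\Big)|\hat u_n|^2-\int G(K)s_\mu(K)\,dK\Big|\Big\rangle\to0 .
\end{equation}
Moreover, for every $\mu$, $(q_*-q_c)/\eta\to0$ in probability.
\end{theorem}

For $\mu>0$ the Eckhaus band is $|K|<K_E=\sqrt{\mu/6}$, where $K=(q-q_c)/\eta$. The theorem says that the distribution of $q_*$ concentrates at one point of this band. The proof uses the slow variables $X=\eta x$, $T=\eta^2t$ and the amplitude
\begin{equation}\label{amp}
A_\eta(X,T)=\eta^{-1}e^{i\vartheta-iq_cx}\,Pu(x,t).
\end{equation}
Here $\vartheta$ is an independent uniform phase, which makes $A_\eta$ stationary in $X$ as well as $T$. We write $(\psi,A)=\mathrm{Re}\int\bar\psi A\,dX$.

\begin{lemma}\label{l1}
The laws of $A_\eta$ are tight in $L^3_{\rm loc}(\mathbb R^2)$. Every limit is stationary in $X$ and $T$, is continuous, has all moments, and is a nonanticipating solution of
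\begin{equation}\label{gl}
A_T=\mu A+2A_{XX}-\tfrac49|A|^2A+\Xi ,
\end{equation}
where $\mathrm{Re}\,\Xi$ and $\mathrm{Im}\,\Xi$ are independent unit white noises.
\end{lemma}

\begin{proof}
Let $A^z_\eta$ be defined by Eq.~(\ref{amp}) with $z_0$ in place of $u$. Proposition~\ref{prop} gives $\|A_\eta\|_4\le C$ and $\|\partial_X(A_\eta-A_\eta^z)\|_2\le C$. Together with Eq.~(\ref{ou}), it also gives
\begin{equation}\label{slow}
\|A_\eta(X+a)-A_\eta(X)\|_2\le C|a|^{1/2},\qquad
\big\|\eta^{-1}v-2\,\mathrm{Re}(iq_cA_\eta e^{iq_cx-i\vartheta})\big\|_2\le C\eta^{1/2}.
\end{equation}
Both differences are bounded in $L^4$, so they are small in $L^3$ whenever they are small in $L^2$.

We remove the quadratic term by an exact normal form transformation, in the manner of Ref.~\cite{shatah}. Define a bilinear map by
\[
Q(e^{ikx},e^{ilx})=\frac{P(k+l)\,e^{i(k+l)x}}{\sigma(k+l)-\sigma(k)-\sigma(l)} .
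\]
Where $P(k+l)\ne0$, one of $k,l$ is at least $7q_c/16$ away from $\pm q_c$. The denominator is then at least $\frac14[(7/16)^2-(17/64)^2]-\delta$, and hence at least $c(1+k^4+l^4)$ for small $\delta$. The symbols of $Q(F,F')$ and $Q(F,F'_x)$ are thus square integrable with all their derivatives. Their kernels are integrable, and both maps obey H\"older's inequality uniformly in $\eta$ and $L$. For $U=Pu+Q(v,v)$ we find
\begin{equation}\label{nf}
U_t=\hat LU+2Q(v,(v^2)_x)+P\zeta+2Q(v,\zeta_x).
\end{equation}
There is no It\^o correction because $P(0)=0$. Since $\|Q(v,v)\|_2\le C\eta^2$, replacing $Pu$ by $U$ in Eq.~(\ref{amp}) changes $A_\eta$ by $O(\eta)$.

Write Eq.~(\ref{nf}) in the slow variables, and test it against a function $\psi(X)$ whose Fourier transform is smooth and compactly supported. The symbol $\eta^{-2}\sigma(q_c+\eta K)$ tends to $\mu-2K^2$. The quadratic variation of the additive noise per unit $T$ is a Riemann sum of mesh $2\pi/(\eta L)$, and tends to $\int|\psi|^2$. The last term has expected quadratic variation $O(\|v\|_2^2)=O(\eta^2)$.

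In the cubic term, Eq.~(\ref{slow}) and the integrability of the kernel allow us to treat $v$ locally as $ae^{iq_cx}+\text{c.c.}$ with constant $a=iq_c\eta A_\eta e^{-i\vartheta}$. The error is $o(\eta^3)$ in $L^1$. Only $(k,l)=(-q_c,2q_c)$ contributes, and it gives $-4iq_c|a|^2a\,e^{iq_cx}/\sigma(2q_c)$. The coefficient of $|A_\eta|^2A_\eta$ is therefore $4q_c^4/\sigma(2q_c)$, which tends to $-4/9$.

These bounds show that $\psi*A_\eta$ changes by at most $C_\psi(\sqrt S+\eta)$ in $L^1$ over a time $S\le1$. With Eq.~(\ref{slow}) and the fourth moments, the Kolmogorov-Riesz criterion gives tightness in $L^3_{\rm loc}$. The cubic term is continuous in this topology, so each joint limit with the noise solves Eq.~(\ref{gl}). Stationarity, and independence of future noise from the past, are preserved in the limit.

Finally, the limit $A^z$ is Gaussian and solves $A^z_T=2A^z_{XX}-A^z+\Xi$. Kato's inequality for the difference of the two equations gives
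\[
(\partial_T-2\partial_X^2+1)\,|A-A^z|\le C(1+|A^z|^3).
\]
Convolving with the positive, integrable Green function shows that $A$ has all moments. Continuity follows from parabolic regularity.
\end{proof}

Equation~(\ref{gl}) has the formal potential $H=\int[2|A_X|^2+V(A)]\,dX$. On the infinite line this does not by itself identify its stationary solutions. We use an entropy production argument in the spirit of Refs.~\cite{hs,fritz}.

\begin{lemma}\label{l2}
At fixed $T$, any limit in Lemma~\ref{l1} is the stationary Markov process in $X$ with density $\Psi_0^2$ and transition kernel $\Psi_0(A)^{-1}e^{-X(\mathcal H-\mathcal E_0)}(A,A')\Psi_0(A')$.
\end{lemma}

\begin{proof}
We need the following theorem of Bogachev and R\"ockner \cite{br}. Suppose a probability measure on $\mathbb R^m$ solves the stationary Fokker-Planck equation for the generator $\frac12\nabla^2+\mathbf b\cdot\nabla$, and that $\mathbf b$ is square integrable for this measure. Then the measure has a density $p\in W^{1,1}$, and $\frac12\nabla\ln p$ is the orthogonal projection of $\mathbf b$ in $L^2(p)$ onto the closure of the gradients of test functions.

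Let $S$ be the projection onto the modes $\sin KX$ on $[0,R]$ with $K\in(\pi/R)\mathbb N$ and $K\le M$. Restrict $H$ to the range of $S$. By Eq.~(\ref{gl}), $SA$ is a stationary It\^o process with unit noise. Its drift differs from $-\frac12\nabla H(SA)$ by two terms. The first comes from integrating $A_{XX}$ by parts. It has components $2\sqrt{2/R}\,K[A(0)\mp A(R)]$, so its mean square norm is at most $CM^3$. The second is $\frac49S(|SA|^2SA-|A|^2A)$.

Below, $o(R)$ refers to $R\to\infty$ followed by $M\to\infty$. Partial Fourier sums are uniformly bounded on $L^6$, and $A$ is stationary and continuous in sixth mean. Hence $\av{\int_0^R|SA-A|^6}=o(R)$, and both terms have mean square norm $o(R)$. Apply the theorem with $\mathbf b$ the conditional mean of the drift given $SA$. A cutoff and the moment bounds show that $\nabla H$ lies in the closure of the gradients. Since projections do not increase norms,
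\begin{equation}\label{fisher}
\av{|\nabla\ln p+\nabla H|^2}=o(R).
\end{equation}

Let $\psi\in C_c^\infty$. Let $F$ be a smooth, compactly supported function of finitely many $(\psi_i,A)$, with $\psi_i\in C_c^\infty$. Denote their translates by $\psi_a$ and $F_a$, and consider the vector field $\mathbf Y=\int F_a(SA)\,S\psi_a\,da$. The integral runs over those $a$ for which all supports lie in $[0,R]$. Then $|\mathbf Y|^2\le CR$, and Eq.~(\ref{fisher}) gives $\av{\mathrm{div}\,\mathbf Y-\mathbf Y\cdot\nabla H}=o(R)$. Removing the projections $S$ changes this by $o(R)$. Dividing by $R$ and using stationarity, we obtain
\begin{equation}\label{ibp}
\av{\partial_\psi F}=\av{F\,[-4(\psi'',A)+(\psi,\nabla V(A))]}.
\end{equation}

This identity characterizes Gibbs measures (cf.\ \cite{ry}), as follows. By approximation it holds for hat functions $\psi$ on a grid in $[-R,R]$. Let $A_{\rm lin}$ be the linear interpolant of $A$ on that grid. Condition on $A-A_{\rm lin}$ and on $A$ outside $(-R,R)$. By Eq.~(\ref{ibp}), the interior grid values have conditional density proportional to $\exp(-\int_{-R}^R[2|A_{\rm lin}'|^2+V(A)])$. As the mesh shrinks, $A-A_{\rm lin}\to0$ uniformly. Given its exterior values, $A$ is therefore a Brownian bridge with generator $\frac18\nabla_A^2$, weighted by $e^{-\int V}$.

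The Feynman-Kac formula expresses this law through the kernel of $e^{-X\mathcal H}$. As $R\to\infty$, $e^{-R(\mathcal H-\mathcal E_0)}(A,\cdot)\to\Psi_0(A)\Psi_0$ in $L^2$, locally uniformly in $A$. The boundary values $A(\pm R)$ are tight by stationarity, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The process of Lemma~\ref{l2} is ergodic. Its covariance is
\[
\av{A(X+a)\bar A(X)}=\sum_{j\ge1}c_je^{-\gamma_j|a|}=\int e^{iKa}s_\mu(K)\,dK=:\mathcal C(a).
\]
With $K_n=(q_n-q_c)/\eta$, the sum $\eta^{-2}\sum_nP(q_n)^2|\hat u_n|^2e^{iK_na}$ is the mean of $A_\eta(X+a)\bar A_\eta(X)$ over the ring. This is also the mean of its averages over windows of length $R$. Its expected distance from $\mathcal C(a)$ is therefore at most
\[
\Big\langle\Big|\frac1R\int_0^RA_\eta(X+a)\bar A_\eta(X)\,dX-\mathcal C(a)\Big|\Big\rangle .
\]
This quantity is unchanged by averaging over $0\le T\le1$. By the two lemmas and the fourth moment bound, it converges to the same expression for $A$, which vanishes as $R\to\infty$ by ergodicity.

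The factor $P(q_n)^2$ may be dropped. Indeed, the modes with $q_n>0$ and $P(q_n)\ne1$ have $\sigma(q_n)\le-c$. Their expected total intensity is $O(\eta^3)$ in $z_0$, and $O(\eta^4)$ in $h$ by Eq.~(\ref{heq}). The Fourier transforms of the random measures in Eq.~(\ref{main}) thus converge in mean at each $a$. L\'evy's continuity theorem gives Eq.~(\ref{main}).

The translates of $\Theta$ are bounded and equicontinuous. Hence the rescaled smoothed spectrum converges uniformly, in probability, to $\Theta*s_\mu$. That function is strictly decreasing in $|K|$, which proves the statement about $q_*$.
\end{proof}

Equation~(\ref{line}) also measures how sharp the selection is. It obeys the sum rules
\[
\sum_jc_j\gamma_j=\tfrac18\int|\nabla_AA|^2\Psi_0^2=\tfrac14,\qquad \sum_jc_j=\int|A|^2\Psi_0^2 .
\]
The first gives $s_\mu(K)\le1/(4\pi K^2)$. For large $\mu$, a radial trial function of width $\mu^{-1/4}$ at the minimum of $V$ gives $\int(|A|^2-9\mu/4)^2\Psi_0^2\le C\sqrt\mu$. The total intensity is thus asymptotic to $9\mu/4$. For any $\kappa>0$, the fraction of it outside $|K|\le\kappa K_E$ is at most
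\begin{equation}\label{frac}
\frac{2\sqrt6+o(1)}{9\pi\kappa}\,\mu^{-3/2}\qquad(\mu\to\infty).
\end{equation}
Here $\mu^{-3/2}$ is the limit of $\varepsilon/\delta^{3/2}$. Weaker noise therefore confines almost all the power to an arbitrarily small part of the Eckhaus band.

\subsection{The thermodynamic limit at any distance from threshold}
The line (\ref{line}) has positive width for every $\mu$. We now show that a Bragg peak is impossible at all parameter values, including those simulated in Ref.~\cite{sk}.

\begin{theorem}\label{th2}
Fix $\alpha>0$, $\varepsilon>0$ and $0<q_-<q_+<\infty$. There is a constant $C$ such that, for all large $L$ and every stationary state,
\begin{equation}
\Big\langle\max_{q_-\le q_n\le q_+}|\hat u_n|^2\Big\rangle\le\frac{C}{\sqrt{\ln L}} .
\end{equation}
\end{theorem}

Since the maximum is inside the average, this also excludes a peak whose position varies between samples. Consider the periodic states with wavenumber in $[q_-,q_+]$ and fundamental Fourier amplitude at least $a$. The probability that $u$ is within root mean square distance $a/2$ of any of them is at most $4C/(a^2\sqrt{\ln L})$.

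We follow Mermin's strategy for two dimensional crystals \cite{mermin}. In place of the energy of a deformation, we estimate the relative entropy of the noise history that would produce it. Let $a_n=iq_n\hat u_n$ be the Fourier coefficients of $v$. We measure $v$ in the Hilbert norm whose square is $\cN=\sum_n|a_n|^2/(1+q_n^2)$.

\begin{lemma}\label{l3}
Let $j\ge1$, $k=2\pi j/L\le1$, and let $s_0$ be $\cos kx$ or $\sin kx$. If $F(v)$ is bounded and has a bounded continuous derivative $F'$ in this norm, then
\begin{equation}\label{ward}
|\av{F'(v)[(s_0v)_x]}|\le C\sqrt j\,\av{|F|^2}^{1/2}+Ck\sup\|F'\| .
\end{equation}
\end{lemma}

\begin{proof}
For $-1/k\le t\le0$, put $s=(1+kt)s_0(x)$ and $J=1+\tau s_x$, where $\tau>0$ is small. Let a superscript $\tau$ denote evaluation at $(x+\tau s,t)$. At each time, the map $\zeta\mapsto\tilde\zeta=J^{1/2}\zeta^\tau$ is an isometry of $L^2$. Thus $\tilde\zeta$ is a white noise of the same strength as $\zeta$. We have $\partial_xu^\tau=Jv^\tau$ and
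\[
\partial_tu^\tau=\hat Lu^\tau-\mathcal M+\tau s_tv^\tau+(v^\tau)^2+J^{-1/2}\tilde\zeta ,
\]
where
\[
\mathcal M=\big[J^{-1}\partial_x+(J^{-1}\partial_x)^3\big]v^\tau-(\partial_x+\partial_x^3)(Jv^\tau)=\sum_{i=0}^3\partial_x^i(\beta_iv^\tau),\qquad |\beta_i|\le C\tau k .
\]
Define a correction $\phi$, vanishing at $t=-1/k$, by
\[
\phi_t=(\hat L-1)\phi+\mathcal M+(1-J^{-1/2})\tilde\zeta .
\]
Then $\tilde u=u^\tau+\phi$ agrees with $u$ at $t=-1/k$. It solves Eq.~(\ref{sks}) with forcing $\tilde\zeta+\mathsf c$, where
\[
\mathsf c=\tau s_tv^\tau+(v^\tau)^2-(Jv^\tau+\phi_x)^2-\phi
\]
is adapted.

The multipliers $q^m/(i\omega+1-\sigma(q))$ with $0\le m\le4$ are bounded on space-time $L^4$, uniformly in $L$, by the Marcinkiewicz theorem and transference to the ring. The parts of $\phi$ and $\phi_x$ driven by $\tilde\zeta$ are Gaussian, with variance at most $C\tau^2k^2$. By Proposition~\ref{prop}, the space-time mean of $\av{\phi^4+\phi_x^4}$ is therefore at most $C(\tau k)^4$. Hence
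\begin{equation}\label{cost}
\Big\langle\int_{-1/k}^0\!\int_0^L\mathsf c^2\,dx\,dt\Big\rangle\le C\,\frac Lk\,\tau^2k^2\le C\tau^2j .
\end{equation}
For $m\le3$, the $L^2$ operator norm of $\partial_x^me^{t(\hat L-1)}$ is integrable over $t>0$. The spatial mean of $\av{\phi^2}$ at $t=0$ is thus at most $C\tau^2k^2$.

By Girsanov's theorem, adding an adapted drift $\mathsf c$ to the noise gives a law with relative entropy at most $\av{\iint\mathsf c^2}/(4\varepsilon)$ \cite{lehec}. The solution is a function of its initial value and its forcing. The same bound therefore holds for the law of $\tilde u(0)$ relative to that of $u(0)$. Relative entropy dominates the squared Hellinger distance, so at $t=0$,
\[
|\av{F(\tilde u_x)}-\av{F(v)}|\le C\tau\sqrt j\,\big[\av{|F(\tilde u_x)|^2}^{1/2}+\av{|F(v)|^2}^{1/2}\big].
\]
Dropping $\phi$ from $\tilde u$ changes the left side by at most $C\tau k\sup\|F'\|$. Divide by $\tau$, and use $(u^\tau-u)/\tau\to s_0v$ in mean square as $\tau\to0$.
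\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\mathcal I=\{n:q_-\le q_n\le q_+\}$ and $b_n=a_n/\sqrt{1+\cN}$. The sum of $|b_n|^2$ over $|q_n|\le q_++1$ is at most $C$. For $1\le j\le L/2\pi$, define
\[
\cP=\sum_{n\in\mathcal I}|b_n|^4,\qquad
F_j=\sum_{n\in\mathcal I}q_n^{-1}b_{n+j}\bar b_n|b_n|^2,\qquad
e_j=\sum_{n\in\mathcal I}|b_n|^2\big(|b_{n+j}|^2+|b_{n-j}|^2\big).
\]
Each $F_j$ is a bounded quartic form divided by $(1+\cN)^2$. Hence $F_j$ and $F_j'$ are bounded uniformly in $j$ and $L$. Direct summation, and the Minkowski and Cauchy-Schwarz inequalities, give
\begin{equation}\label{sums}
\sum_je_j\le C,\qquad \sum_j|F_j|^2\le C\Big(\sum_{n\in\mathcal I}|b_n|^3\Big)^2\le C\cP .
\end{equation}

Let $\mathfrak D$ be the directional derivative in Eq.~(\ref{ward}) for $\cos kx$, plus $i$ times that for $\sin kx$. It acts by $\mathfrak Da_n=iq_na_{n-j}$ and $\mathfrak D\bar a_n=-iq_n\bar a_{n+j}$. Thus
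\begin{align*}
\mathfrak D(a_{n+j}\bar a_n|a_n|^2)&=iq_{n+j}|a_n|^4-2iq_n|a_{n+j}|^2|a_n|^2+iq_na_{n+j}a_{n-j}\bar a_n^2,\\
\mathfrak D\cN&=i\sum_n\Big(\frac{q_{n+j}}{1+q_{n+j}^2}-\frac{q_n}{1+q_n^2}\Big)a_n\bar a_{n+j}=O(k\cN).
\end{align*}
It follows that $|\mathfrak DF_j-i\cP|\le C(e_j+k)$. Lemma~\ref{l3} now gives
\[
\av{\cP}\le C\big[\av{e_j}+j/L+\sqrt j\,\av{|F_j|^2}^{1/2}\big].
\]
Divide by $j$ and sum. By Eq.~(\ref{sums}) and the Cauchy-Schwarz inequality,
\[
\av{\cP}\ln L\le C+C\sqrt{\av{\cP}\ln L},
\]
so $\av{\cP}\le C/\ln L$. Finally, $\max_{n\in\mathcal I}|\hat u_n|^2\le q_-^{-2}(1+\cN)\sqrt{\cP}$, and $\av{\cN^2}\le\|v\|_4^4\le C$ by Proposition~\ref{prop}. One more use of the Cauchy-Schwarz inequality completes the proof.
\end{proof}

\section{Conclusions}\label{conc}
We have proved that noise selects a wavenumber in the SKS equation near threshold, with no upper restriction on the system size and for any initial condition. A single large sample displays the whole spectral line (\ref{line}). In the scaling limit, the noise strength sets the shape of this line and leaves its center fixed. This establishes near threshold, for the smoothed spectrum, the delta function limit that Ref.~\cite{sk} inferred from finite rings.

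We have also shown that the thermodynamic limit cannot produce a periodic state, at any $\alpha>0$ and $\varepsilon>0$. A selected wavenumber of the infinite system must be understood as the position of a line that contains no Bragg peak.

Some questions remain. Theorem~\ref{th1} is asymptotic and comes without a rate. It locates the peak to within $o(\eta)$, which is small compared with the Eckhaus band. It does not resolve the displacement from $q_c$ measured in Ref.~\cite{sk}, which is of order $\delta\sim\eta^2$, or decide whether that displacement depends on the noise. We have not analyzed the particular criterion used there, that one unsmoothed mode be twice as large as all others. Far from threshold, Theorem~\ref{th2} applies, but the evidence that the spectrum has a unique highest peak is still numerical.

\end{document}
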